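# Hypoelementary induction over the orbit category by a trace argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambleton and Yalçın proved that the rational $K_0$ of the orbit category of $p$-subgroups of a finite group is computable from the $p$-hypoelementary subgroups. We give a short proof from textbook algebra. It uses no earlier induction theorem and no structure theory of modules over the orbit category. It applies to every family of subgroups and gives an explicit induction formula.

## 1. Introduction

Let $G$ be a finite group, $p$ a prime, and $R$ either $\mathbb F_p$ or the ring $\mathbb Z_p$ of $p$-adic integers. Let $\mathcal F$ be a *family*: a nonempty set of subgroups of $G$ closed under conjugation and taking subgroups.

For $H\le G$, the orbit category $\Gamma_H$ has one object $H/Q$ for each $Q\in\mathcal F$ contained in $H$. Its morphisms are the $H$-maps. An $R\Gamma_H$-module is a contravariant functor from $\Gamma_H$ to $R$-modules. It is *free* if it is a direct sum of modules $R\operatorname{Map}_H(-,H/Q)$. Write $K_0(R\Gamma_H)$ for the Grothendieck group of finitely generated projective modules, and $\widetilde K_0(R\Gamma_H)$ for its quotient by the classes of free modules.

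Both groups are Mackey functors under induction and restriction; the appendix recalls the construction. We regard a Mackey functor $M$ as defined on finite $G$-sets, with covariant maps $f_*$ and contravariant maps $f^*$. Its value at a subgroup $H$ is $M(G/H)$.

We use computability in the sense of Dress [HTW, §2.5]. Given a family $\mathcal H$, let $X$ be a finite $G$-set such that $X^H\ne\emptyset$ exactly when $H\in\mathcal H$. Then $M$ is *computable from $\mathcal H$* if, for every finite $G$-set $S$, both Amitsur complexes

$$
\cdots\to M(X^2\times S)\to M(X\times S)\to M(S)\to0,
$$

$$
0\to M(S)\to M(X\times S)\to M(X^2\times S)\to\cdots
$$

are contractible. The differentials are the alternating sums of the maps induced by omitting one factor $X$. In particular, $M(G/G)$ is then both the colimit under induction and the limit under restriction of the groups $M(G/H)$, $H\in\mathcal H$.

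From now on, let

$$
\mathcal H=\{H\le G:\ H/Q\text{ is cyclic for some }Q\trianglelefteq H\text{ with }Q\in\mathcal F\}.
$$

This is a family. Define integers $c_H$, for $H\in\mathcal H$, by downward recursion from

$$
\sum_{H\in\mathcal H,\ H\ge K}c_H=1\qquad\text{for all }K\in\mathcal H. \tag{1}
$$

**Theorem.** *The Mackey functors $K_0(R\Gamma_-)\otimes\mathbb Q$ and $\widetilde K_0(R\Gamma_-)\otimes\mathbb Q$ are computable from $\mathcal H$. Moreover, every element $a$ of $K_0(R\Gamma_G)$ or $\widetilde K_0(R\Gamma_G)$ satisfies*

$$
|G|\,a=\sum_{H\in\mathcal H}c_H\,|H|\operatorname{Ind}_H^G\operatorname{Res}_H^G a. \tag{2}
$$

Suppose $\mathcal F$ is the family of $p$-subgroups. If $H/Q$ is cyclic, we may enlarge $Q$ to the preimage of the Sylow $p$-subgroup of $H/Q$. So $\mathcal H$ consists exactly of the *$p$-hypoelementary* subgroups, those having a normal $p$-subgroup with cyclic quotient of order prime to $p$. In this case the first assertion is the main theorem of Hambleton and Yalçın [HY, Theorem 2.4]. Formula (2), with the torsion-freeness shown below, also gives the integral detection result [HY, Corollary 2.5] that they apply to Oliver's theorem.

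### Previous work

The only proof I know in the literature is that of [HY]. It uses:

- the hypoelementary induction theorem of Conlon [C] and Dress [D1, Theorem 7], applied to the groups $N_G(Q)/Q$;
- Lück's splitting $K_0(R\Gamma_G)\cong\bigoplus_{[Q]}K_0(R[N_G(Q)/Q])$, and his formulas for induction and restriction in these coordinates [L, §10];
- the orbit category version of Rim's theorem [HPY] and the resolution theorem, to construct a Green ring;
- the Burnside quotient Green ring of [HTW].

These are combined by an induction on the support of a class. Replacing the Conlon–Dress theorem by Brauer character theory would still leave a reduction to the groups $N_G(Q)/Q$, followed by an appeal to the group ring case.

### What is new

Our proof uses none of the four ingredients and no induction on supports. The group ring case, $\mathcal F=\{1\}$, is proved along with the others.

The new step is to apply an elementary lemma about rings directly to the category algebra. The lemma says that $K_0\otimes\mathbb Q$ is spanned by idempotents that are polynomials in a *single* morphism. A single endomorphism of $G/Q$ is defined over a subgroup $Q\langle g\rangle$, which lies in $\mathcal H$. Arbitrary families and explicit coefficients, neither of which appears in [HY, Theorem 2.4], come at no extra cost.

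The techniques are classical. The lemma combines the duality in the usual proof of Artin's theorem [S, Chapter 9] with the reduction modulo $p$ in the proof of the Brauer–Nesbitt theorem [CR, §30]. See [MQS] for related character theory of finite monoids. The passage from generation to computability is Dress's standard Burnside ring argument [D1, D2], which we prove in full. Coefficients like those in (2) go back to Brauer's explicit form of Artin's theorem; see [B] for an account.

Apart from Nakayama's lemma, we use the following textbook facts.

1. A finite semisimple ring is a product of matrix rings over finite fields (Wedderburn).
2. For a finite field $k$ of characteristic $p$, the trace $k\to\mathbb F_p$ is onto.
3. A commutative $\mathbb Z_p$-algebra that is finitely generated as a module is a finite product of local rings (Hensel's lemma; see [E, Corollary 7.6]).
4. For a finite group $L$, two finite $L$-sets are isomorphic if each subgroup of $L$ fixes equally many points in both (Burnside).

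## 2. A lemma about rings

Modules are right modules. Dimensions and traces are taken over $\mathbb F_p$.

**Lemma 1.** *Let $A$ be a $\mathbb Z_p$-algebra spanned as a $\mathbb Z_p$-module by a finite set $\Sigma$. (We allow $pA=0$.) Let $E$ be the set of idempotents that lie in $\sigma\mathbb Z_p[\sigma]$ for some $\sigma\in\Sigma$. Then $K_0(A)$ is torsion-free, and the classes $[eA]$, $e\in E$, span $K_0(A)\otimes\mathbb Q$.*

*Proof.* The Jacobson radical $J$ contains $p$, by Nakayama's lemma. Thus $A/J=\prod_{i=1}^r M_{n_i}(k_i)$ with the $k_i$ finite fields, and the simple modules are $V_i=k_i^{n_i}$. The homomorphism

$$
d\colon K_0(A)\to\mathbb Z^r,\qquad [P]\mapsto\big(\dim\operatorname{Hom}_A(P,V_i)\big)_i
$$

is injective. Indeed, $d[P]$ determines the semisimple module $P/PJ$, which determines the projective module $P$ by Nakayama's lemma. Hence $K_0(A)$ is torsion-free.

It remains to show that the vectors $d[eA]=(\dim V_ie)_i$, $e\in E$, span $\mathbb Q^r$. If they do not, there are integers $m_i$, not all divisible by $p$, such that

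$$
\sum_i m_i\dim V_ie=0\qquad\text{for all }e\in E. \tag{3}
$$

We claim that the $\mathbb Z_p$-linear map

$$
\chi\colon A\to\mathbb F_p,\qquad \chi(a)=\sum_i m_i\operatorname{tr}(a\mid V_i)
$$

is zero. Fix $\sigma\in\Sigma$, and write the commutative subring $B=\mathbb Z_p[\sigma]$ as a product of local rings $Be$, where $e$ runs over its primitive idempotents. Let $\kappa_e$ be the residue field of $Be$. Every composition factor of the $B$-module $V_ie$ is isomorphic to $\kappa_e$, and their number is the integer $\ell_{ie}=\dim V_ie/\dim\kappa_e$. Therefore

$$
\chi(\sigma)=\sum_e\Big(\sum_i m_i\ell_{ie}\Big)\operatorname{tr}(\sigma\mid\kappa_e).
$$

If $\sigma$ maps to zero in $\kappa_e$, then $\operatorname{tr}(\sigma\mid\kappa_e)=0$. Otherwise $\sigma e$ is a unit of $Be$, so $e\in\sigma B$ and hence $e\in E$. Dividing the integer equation (3) by $\dim\kappa_e$ then gives $\sum_i m_i\ell_{ie}=0$. Thus $\chi(\sigma)=0$, and the claim follows because $\Sigma$ spans $A$.

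Now choose $j$ with $p\nmid m_j$, and $\lambda\in k_j$ of trace $1$. Let $a\in A$ map to $\operatorname{diag}(\lambda,0,\dots,0)$ in the $j$th factor of $A/J$ and to zero in the other factors. Then $\chi(a)=m_j\ne0$ in $\mathbb F_p$, a contradiction. ∎

## 3. Generation

**Proposition 2.** *The space $K_0(R\Gamma_G)\otimes\mathbb Q$ is spanned by classes induced from subgroups in $\mathcal H$.*

*Proof.* Let $A_H$ be the category algebra of $\Gamma_H$. It has the morphisms as an $R$-basis. The product of two morphisms is their composite if this is defined, and zero otherwise. Right $A_H$-modules are the same as $R\Gamma_H$-modules. The functor $H/Q\mapsto G/Q$ embeds $A_H$ in $A_G$, not necessarily preserving the unit. Induction is $-\otimes_{A_H}1_{A_H}A_G$, so it sends $eA_H$ to $eA_G$ for each idempotent $e\in A_H$.

Apply Lemma 1 to $A_G$, with $\Sigma$ the set of morphisms. Let $e\in\sigma\mathbb Z_p[\sigma]$ be a nonzero idempotent. Then $\sigma^2\ne0$, so $\sigma$ is an endomorphism of some object $G/Q$. It has the form $xQ\mapsto xgQ$ with $g\in N_G(Q)$. The subgroup $H=Q\langle g\rangle$ lies in $\mathcal H$, and $\sigma\in A_H$. Hence $e\in A_H$, and

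$$
[eA_G]=\operatorname{Ind}_H^G[eA_H].\qquad ∎
$$

## 4. Proof of the theorem

Let $M$ be either of the two rational Mackey functors in the theorem. Proposition 2 applies to every subgroup of $G$, and its conclusion passes to the quotient $\widetilde K_0$. Decomposing a finite $G$-set $S$ into orbits, we obtain

$$
M(S)=\sum_{L\in\mathcal H}\ \sum_{f\colon G/L\to S} f_*M(G/L). \tag{4}
$$

**The induction formula.** For a finite $G$-set $Y$, put $M_Y=M(Y\times-)$. The projections $\pi\colon Y\times S\to S$ give morphisms of Mackey functors

$$
M\xrightarrow{\ \pi^*\ }M_Y\xrightarrow{\ \pi_*\ }M.
$$

Their composite $\theta_Y$ is additive in $Y$, and is the identity when $Y$ is a point. Its action on $M(G/L)$ depends only on $Y$ as an $L$-set, since $Y\times G/L\cong G\times_LY$ over $G/L$.

For $K\in\mathcal H$, equation (1) gives

$$
\sum_{H\in\mathcal H}c_H|H|\,\big|(G/H)^K\big|
=\sum_{g\in G}\ \sum_{H\in\mathcal H,\ H\ge g^{-1}Kg}c_H=|G|.
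$$

This holds for every subgroup $K$ of a given $L\in\mathcal H$. By Fact 4, the virtual $G$-set $\sum c_H|H|\,[G/H]$ therefore restricts to the trivial $L$-set with $|G|$ points. Consequently

$$
\sum_{H\in\mathcal H}c_H|H|\,\theta_{G/H}=|G|\cdot\mathrm{id} \tag{5}
$$

on $M(G/L)$. Both sides commute with all maps $f_*$, so by (4) they agree on every $M(S)$. For $S=G/G$ this is the rational form of (2).

**Computability.** Dividing (5) by $|G|$ exhibits $M$ as a retract of $\bigoplus_{H\in\mathcal H}M_{G/H}$. A retract of a contractible complex is contractible, so it suffices to treat each $M_{G/H}$. Choose a $G$-map $\varphi\colon G/H\to X$, and define

$$
h\colon G/H\times X^n\times S\to G/H\times X^{n+1}\times S,\qquad
(y,\mathbf x,s)\mapsto(y,\varphi(y),\mathbf x,s).
$$

Let $d_i$ omit the $i$th factor $X$, counting from $0$. Then $d_0h=\mathrm{id}$ and $d_{i+1}h=hd_i$. Thus $h_*$ and $h^*$ contract the two Amitsur complexes of $M_{G/H}$. This proves computability, and with it [HY, Theorem 2.4].

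**The integral formula.** To obtain (2) as stated, it is enough that both groups be torsion-free. For $K_0$ this is part of Lemma 1.

For $\widetilde K_0$, let $Q$ run over representatives of the conjugacy classes in $\mathcal F$. Let $T_Q$ have value $\mathbb F_p$ on the objects isomorphic to $G/Q$ and zero elsewhere, with all morphisms between those objects acting as the identity. This is a module, because two orbits that map to each other are isomorphic. By the Yoneda lemma,

$$
[P]\longmapsto\sum_Q\dim\operatorname{Hom}(P,T_Q)\,\big[R\operatorname{Map}_G(-,G/Q)\big]
$$

is a retraction of $K_0(R\Gamma_G)$ onto the subgroup generated by the free modules. So $\widetilde K_0(R\Gamma_G)$ is isomorphic to a subgroup of $K_0(R\Gamma_G)$, and is torsion-free. ∎

## Appendix. The Mackey structure

The statement of the theorem presupposes this standard structure. We recall it to show that it conceals no further input.

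For a finite $G$-set $S$, let $\Gamma/S$ be the category whose objects are the $G$-maps $u\colon G/Q\to S$ with $Q\in\mathcal F$, and whose morphisms are the $G$-maps over $S$. The functor $H/Q\mapsto(G/Q\to G/H)$ is an equivalence $\Gamma_H\simeq\Gamma/(G/H)$.

A $G$-map $f\colon S\to T$ gives additive functors between the module categories:

$$
(f^*N)(u)=N(fu),\qquad (f_*N)(v)=\bigoplus_{u\,:\,fu=v}N(u).
$$

The functor $f_*$ is left adjoint to $f^*$. For $f\colon G/H\to G/G$ they are therefore the usual induction and restriction.

The finitely generated free modules over $\Gamma/S$ are the modules $R\operatorname{Map}_S(-,Z)$, where $Z$ is a finite $G$-set over $S$ with stabilizers in $\mathcal F$. On such modules, $f_*$ composes the structure map of $Z$ with $f$, and $f^*$ pulls $Z$ back along $f$. Since $\mathcal F$ is closed under subgroups, both functors preserve finitely generated free modules, and hence their direct summands. They therefore act on $K_0$ and $\widetilde K_0$.

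Additivity in $S$ holds because an orbit maps into just one part of a disjoint union. For the pullback axiom, take $g\colon T'\to T$ and $v\colon G/Q\to T'$. The lifts of $v$ to $S\times_TT'$ correspond naturally to the lifts of $gv$ to $S$, so the two composites around the pullback square are given by the same direct sum.
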